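# Fiduciary Bandits: the Optimal Convergence Rate and the Complexity of Planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahar, Ben-Porat, Leyton-Brown and Tennenholtz gave an incentive compatible, ex-ante individually rational mechanism with regret $O(KH^3/(\xi\gamma))$ and running time exponential in the number $K$ of arms. We reduce the regret to $O(KH^2+H^2/(\xi\gamma))$ and prove a matching lower bound. For priors with mass bounded below at both extreme rewards, we replace an exponential dependence on $K$ by a quadratic one. We also determine the complexity of planning for arbitrary independent priors: it has an efficient polynomial-time approximation scheme, and it is strongly NP-hard.

## 1. Model and results

We use the model of [1]. There are $K\ge2$ arms with independent rewards $X_i\in\{0,\dots,H\}$, each drawn once. The priors are known, with means $\mu_1>\mu_2\ge\dots\ge\mu_K$. We do not require full support.

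In round $t$ the mechanism draws an arm $A_t$ from a lottery, recommends it, and observes $X_{A_t}$. The *posterior mean* $\hat X_i$ is $X_i$ if arm $i$ has been pulled, and $\mu_i$ otherwise. A mechanism is

- *ex-ante individually rational* (EAIR) if every lottery $p$ it uses satisfies $\sum_i p(i)\hat X_i\ge \hat X_1$;
- *incentive compatible* (IC) if $\mathbb E[X_j-X_i;\,A_t=j]\ge0$ for all $t,i,j$.

Here $\mathbb E[Y;E]$ means $\mathbb E[Y\mathbf 1_E]$. EAIR forces $A_1=1$.

Let $SW_n=\frac1n\sum_{t\le n}\mathbb EX_{A_t}$. Let $\mathrm{OPT}$ be the supremum of $SW_n$ over all horizons and all EAIR mechanisms. This is the benchmark $W(\pi^*,s_0)$ of [1]. The *regret* is $R_n=n(\mathrm{OPT}-SW_n)$.

### Previous results

Without IC, [1] achieves regret $O(KH^2)$ with planning time $O(2^KK^2H^2)$. For IC, it assumes $\Pr(X_i<\mu_j)>0$ for all $i<j$. It takes $\xi,\gamma>0$ with $\Pr(X_i<\mu_j-\xi\ \ \forall i\ne j)>\gamma$ for every $j$. Its Theorem 3 then gives an IC and EAIR mechanism with
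$$R_n=O\big(KH^3/(\xi\gamma)\big).\tag{1}$$

The same authors [2] later gave an optimal $O(K\log K)$-time planner when the a priori inferior arms are stochastically ordered. They make it IC by hidden exploration [3], as in [1]. For general priors I know of no improvement of (1), no polynomial-time approximation guarantee, and no hardness result.

### New results

Define
$$s=\mathbb E\big[(\mu_K-\max_{i<K}X_i)^+\big].$$
The assumption of [1] is equivalent to $s>0$, and $s\ge\xi\gamma$. Also $s\le H/K$, because $\Pr(X_i\le\mu_K-x)\le1-x/H$ for $0<x\le\mu_K$.

**Theorem 1 (rate).** Suppose $s>0$.

(a) There is an IC and EAIR mechanism with $R_n=O(KH^2+H^2/s)$ for all $n$.

(b) If $\Pr(X_i=0)\ge\rho$ and $\Pr(X_i=H)\ge\rho$ for all $i$, with $\rho>0$, there is one with $R_n=O(KH^2+K^2H\rho^{-3}\log(1/\rho))$.

Part (a) improves (1) by a factor $\Omega(K)$ on every instance, and by $\Omega(KH)$ when $s\le1/K$. In case (b) we have $\gamma\le(1-\rho)^{K-1}$, so (1) is exponential in $K$.

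**Theorem 2 (optimality).** Let $K,H\ge8$ and $0<z\le H/(72K)$. There is an instance with $s\ge\xi\gamma\ge z$ on which, for all large $n$, every IC and EAIR mechanism has $R_n=\Omega(KH^2+H^2/z)$. This holds even if the mechanism knows $n$.

For the computational results, the input is the table of probabilities $\Pr(X_i=x)$.

**Theorem 3 (approximation scheme).** For arbitrary priors with $s>0$ and any $\varepsilon\in(0,1)$, there is an IC and EAIR mechanism with
$$SW_n\ge \mathrm{OPT}-\varepsilon(\mathrm{OPT}-\mu_1)-O\big((KH^2+H^2/s)/n\big).$$
Its preprocessing time and expected time per round are at most $F(\varepsilon)\cdot\mathrm{poly}(\text{input size})$, where the polynomial does not depend on $\varepsilon$. Without IC, the assumption $s>0$ and the term $H^2/s$ can be dropped.

The function $F$ is doubly exponential in $\mathrm{poly}(1/\varepsilon)$. For $\varepsilon=1/2$, a simple index rule suffices (Lemma 9).

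**Theorem 4 (hardness).** It is NP-hard to approximate $\mathrm{OPT}$ within additive error $H^{-3}$, even if all probabilities are multiples of $1/H$ and $s\ge1/H$. Consequently:

- there is no fully polynomial approximation scheme unless P = NP;
- unless NP ⊆ BPP, no polynomial-time EAIR mechanism has $R_n\le\mathrm{poly}(K,H,1/s)\,n^{1-a}$ for a constant $a>0$.

## 2. Plans

This section restates the reduction of [1]. Given $X_1=\alpha$, arm $j$ *succeeds* if $X_j>\alpha$. An arm $j\ge2$ is *positive* if $\mu_j\ge\alpha$, and *negative* otherwise.

A *plan* observes $\alpha$ and then repeatedly pulls an arm drawn from an EAIR lottery over unexplored arms. It stops when it finds a success or no positive arm is left. Its *payoff* is $\max_iX_i$ if it found a success, and $\alpha$ otherwise. Its *value* is its expected payoff.

To *execute* a plan, run it until it stops. If it found no success, recommend arm 1 forever. Otherwise:

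1. Pull the remaining positive arms.
2. While some arm $j$ is unexplored, recommend it with probability $(x-\alpha)/(x-\mu_j)\ge1/H$, where $x$ is the best known reward. With the remaining probability, recommend the best known arm.
3. Recommend the best arm forever.

This is EAIR. Let $D$ be $K$ plus a sum of $K$ independent geometric variables on $\{1,2,\dots\}$ of mean $H$. The number of rounds before the final constant recommendation is stochastically dominated by $D$, and $\mathbb ED=K+KH$. So execution achieves the plan's value up to $O(KH^2/n)$.

Conversely, consider any EAIR mechanism before its first success. All known rewards are at most $\alpha$, so its lottery stays EAIR when conditioned on choosing a new arm. Its new pulls therefore form the beginning of a plan, and no agent receives more than that plan's payoff. Hence **OPT is the maximum value of a plan**.

## 3. Proof of Theorem 1

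The mechanism of [1] slows down every exploration step. We instead randomize the starting time once and then explore at full speed. Paying for exploration with exploitation is the idea of [3]. Geometric growth of the exploration probability, which we use for part (b), appears without the EAIR constraint in [4, 5].

Let $\mathcal L=\{X_1<\mu_K\}$. The *greedy* arm is the one with the highest posterior mean, with ties going to the smallest index. Let $\Gamma$ be the greedy arm after $K$ rounds of greedy play. It has already been pulled, because greedy play never changes once it repeats an arm.

**Lemma 5.** For $j\ge2$ and $i\neq j$, we have $\mathbb E[X_j-X_i;\,\mathcal L,\Gamma=j]\ge s$.

*Proof.* Replace rewards by their posterior means after round $K$. This preserves the expectation and makes the integrand nonnegative. On the event $E_j=\{X_k<\mu_K\ \forall k<j\}\subseteq\mathcal L$, greedy play begins with arms $1,\dots,j$.

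Let $j<K$. On $E_j\cap\{X_j>\mu_j\}$ we have $\Gamma=j$ and $\hat X_i\le\mu_j$. So the expectation is at least
$$\Pr(E_j)\,\mathbb E(X_j-\mu_j)^+=\Pr(E_j)\,\mathbb E(\mu_j-X_j)^+\ge\mathbb E[(\mu_K-X_j)^+;E_j]\ge s.$$

For $j=K$, put $X'=\max_{k<K}X_k$. The expectation is at least $\mathbb E[(X_K-X')^+;E_K]\ge\mathbb E[\mu_K-X';E_K]=s$. ∎

Let $J$ be a uniformly random maximizer of $X_i$.

**Proposition 6.** Let $\Psi\in\{\Gamma,J\}$ and $g\ge s>0$. Suppose $\mathbb E[X_j-X_i;\mathcal L,\Psi=j]\ge g$ for all $j\ge2$ and $i\ne j$. Then any plan of value $v$ yields an IC and EAIR mechanism with
$$n(v-SW_n)\le O\big(KH^2+(KH+H^2/g)(1+\log(g/s))\big).$$

*Proof.* Put
$$\ell=K+\lceil4H/g\rceil,\qquad m=3+\lceil\log_2(g/s)\rceil,\qquad t_1=K+m\ell.$$
Split rounds $K+1,\dots,t_1$ into $m$ epochs of length $\ell$. Choose epoch $k$ with probability $\pi_k=2^{k-1}/(2^m-1)$, and let $T$ be a uniform round in it. Independently draw $D$ as in Section 2.

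After recommending arm 1 in round 1, proceed as follows.

- **Outside $\mathcal L$:** recommend arm 1 before round $T$. Execute the plan from round $T$ on.
- **On $\mathcal L$:** play greedily before round $T$. In rounds $T,\dots,T+K-1$, pull the first unexplored arm, or play greedily if there is none. In each later round $t$, recommend $\Psi$ if $t\le t_1+D$, and play greedily otherwise.

*EAIR.* Execution is EAIR. On $\mathcal L$, unexplored arms have mean above $X_1$, and $X_\Psi\ge X_1$.

*Welfare.* After an expected number of at most $t_1+2\mathbb ED$ rounds, every agent receives the plan's payoff. (On $\mathcal L$, every plan has payoff $\max_iX_i$.) So $n(v-SW_n)\le H(t_1+2\mathbb ED)$, which is the stated bound.

*IC for arm 1.* Round 1 is clear. For $t\ge2$ and $i\ne1$, we have pointwise
$$(X_1-\hat X_i)\mathbf 1\{A_t=1\}\ge X_1-\mu_2.$$
Indeed, if $X_1>\mu_2$, only arm 1 is ever pulled. If $X_1\le\mu_2$, use the fact that arm 1 is recommended only when no known arm beats it. This includes the case $\Psi=\Gamma=1$, which on $\mathcal L$ requires greedy play to have explored every arm. Taking expectations gives at least $\mu_1-\mu_2>0$.

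*IC for an arm $j\ge2$.* Up to round $K$, it is recommended only greedily. Let $t>K$. Each recommendation of $j$ in round $t$ is of one of three kinds:

- it is $\Gamma$ on $\mathcal L\cap\{t<T\}$, or $\Psi$ on $\mathcal L\cap\{T+K\le t\le t_1+D\}$;
- it is the first pull of $j$;
- it is neither of these, and $j$ has the highest posterior mean.

The third kind contributes nonnegatively to the IC constraint.

If $j$ is first pulled in round $T$ or later, write that round as $T+O_j$. Otherwise put $O_j=\infty$. The information available at the start of round $T$ does not depend on $T$, so $O_j$ is independent of $T$. Also $\Pr(x\le O_j<\infty)\le\Pr(D\ge x)$ for every $x$. By Lemma 5,
$$\mathbb E[X_j-X_i;A_t=j]\ \ge\ s\Pr(T>t)+g\Pr(T\le t-K)\Pr(D\ge t-t_1)-H\Pr(T+O_j=t).$$

If $t$ lies in epoch $k$, the subtracted term is at most $H\max_{u\le t}\Pr(T=u)=H\pi_k/\ell\le g\pi_k/4$.

- For $k\le2$, this is at most $s/2$, while $\Pr(T>t)\ge\pi_m>1/2$.
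- For $k\ge3$, we have $\Pr(T\le t-K)\ge\pi_{k-2}=\pi_k/4$ and $\Pr(D\ge t-t_1)=1$.

If $t>t_1$, the subtracted term is at most $(g\pi_m/4)\Pr(D\ge t-t_1)$, while $\Pr(T\le t-K)\ge\pi_{m-1}=\pi_m/2$. In every case the right side is nonnegative. ∎

For Theorem 1(a), take an optimal plan, $\Psi=\Gamma$ and $g=s$.

For (b), note that $s\ge\rho^{K-1}\mu_K\ge\rho^KH$. Put $g=\rho^3H/K$. If $s\ge g$, part (a) suffices. Otherwise take $\Psi=J$. We have $X_J\ge X_i$ always. On $\{X_1=X_i=0,\ X_j=H\}$, we have $J=j$ with probability at least $1/K$. So Proposition 6 applies, and $\log(g/s)\le K\log(1/\rho)$. ∎

## 4. Proof of Theorem 2

Fix an EAIR mechanism with horizon $n$. Let $Z=\max_iX_i$ if the mechanism sees a success or some positive arm succeeds, and $Z=X_1$ otherwise. This is the payoff of a plan: follow the mechanism, then pull the remaining positive arms. Also $Z\ge X_{A_t}$ pointwise. Thus every term on the right of
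$$R_n=n(\mathrm{OPT}-\mathbb EZ)+\sum_{t\le n}\mathbb E[Z-X_{A_t}]\tag{2}$$
is nonnegative.

**Case 1: $z\ge1/(48K)$.** It suffices to prove $R_n=\Omega(KH^2)$. Put $\alpha=\lfloor H/2\rfloor$ and take the following priors.

- $X_1$ equals $0,\alpha,H$ with probabilities $\frac14,\frac14,\frac12$.
- $X_2$ is uniform on $\{0,\alpha+1,H\}$.
- Each other arm equals $H$ with probability $1/K$, and $0$ otherwise.

All rewards vanish with probability at least $1/(12e)$. So we may take $\xi=H/(2K)$ and $\gamma=1/36$, and then $\xi\gamma\ge z$.

Condition on $X_1=\alpha$ and $X_2=\alpha+1$, which has probability $1/12$. Arm 2 is positive and succeeds, so $Z=H$ with probability $1-(1-1/K)^{K-2}>1/2$.

Until a reward $H$ is seen, all posterior means are at most $\alpha+1$, and those of arms $j\ge3$ are at most $\alpha-H/4$. EAIR therefore gives these arms total probability at most $4/H$ per round. So a reward $H$ is seen by round $KH/16$ with probability at most $1/4$.

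Each of these rounds contributes at least $(H-\alpha-1)/48$ to (2). Hence $R_n=\Omega(KH^2)$. This argument did not use IC.

**Case 2: $z<1/(48K)$.** Put $p=48z<1/K$ and take the following priors.

- $X_1$ equals $0,1,H$ with probabilities $\frac14,\frac14,\frac12$.
- $X_2$ is uniform on $\{0,H\}$.
- $X_3$ equals $2$ with probability $p/2$, and $0$ otherwise.
- Each other arm equals $1$ with probability $p$, and $0$ otherwise.

All rewards vanish with probability at least $1/(8e)$. So we may take $\xi=p/2$ and $\gamma=1/24$, and then $\xi\gamma=z$.

Conditionally on $X_1=1$, let $a_t$ be the probability that arm 3 is pulled by round $t$ and before arm 2. Define $b_t$ with the two arms exchanged. These events are independent of $(X_2,X_3)$. IC gives
$$\tfrac H8(a_t-a_{t-1})\le\mathbb E[X_2;A_t=3]\le\mathbb E[X_3;A_t=3]\le p.$$
So $a_{t_0}\le1/8$ for $t_0=\lfloor H/(64p)\rfloor$.

Suppose first that $b_{t_0}\le1/4$. Given $X_1=1$, neither arm is pulled by round $t_0$ with probability at least $5/8$. Each round $t\le t_0$ then contributes at least $\frac14\cdot\frac58\cdot\frac12(H-1)$ to (2). So $R_n=\Omega(H^2/p)$.

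Now suppose $b_{t_0}>1/4$. Put $d=H/2-1$ and $c=1-p\le d$. While $X_1=1$ and neither arm has been pulled, each lottery must give arm 2 at least $c/d$ times the probability of arm 3. Hence $d(b_n-b_{t_0})\ge c(a_n-a_{t_0})$. Together with $a_n+b_n\le1$, this gives
$$a_n\le\frac{d-(db_{t_0}-ca_{t_0})}{d+c}\le\frac d{d+c}-\frac1{16}.$$
If arm 2 is pulled first and fails, EAIR forbids arm 3 forever. Therefore $\mathbb E[Z\mid X_1=1]=(H+1)/2+pa_n/4$. A plan attains this expression with $d/(d+c)$ in place of $a_n$. So (2) gives $R_n\ge np/256$, which exceeds $H^2/p$ for large $n$.

Since $H^2/p>KH^2$, the theorem follows. ∎

## 5. Proof of Theorem 3

By Section 2 and Proposition 6, it suffices to construct a plan of value at least $\mathrm{OPT}-\varepsilon(\mathrm{OPT}-\mu_1)$. We treat each value $\alpha$ of $X_1$ separately.

### 5.1 Reduction to a race

Let $N$ be the set of negative arms. Put $c_j=\alpha-\mu_j$ for $j\in N$, and $d_i=\mu_i-\alpha$ for positive $i$. Define
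$$Y_j=(X_j-\alpha)^+,\qquad M=\max_{j\in N}Y_j,\qquad f(S)=\mathbb E[M;\ \text{some }j\in S\text{ succeeds}].$$
With $h(U)=\mathbb E\max_{j\in U}Y_j$ and $q(S)=\prod_{j\in S}\Pr(Y_j=0)$, independence gives
$$f(S)=\mathbb EM-q(S)\,h(N\setminus S).\tag{3}$$

The values of failed arms affect neither the payoff nor the available lotteries, so plans may ignore them. Let $S$ be the random set of negative arms that a plan would pull if every arm failed. The plan's conditional value is
$$\alpha+C_\alpha+Q_\alpha\,\mathbb Ef(S),\tag{4}$$
where $C_\alpha=\mathbb E[\max_iY_i;\text{ some positive arm succeeds}]\ge0$ and $Q_\alpha=\Pr(\text{no positive arm succeeds})$. So it suffices to maximize $\mathbb Ef(S)$ within a factor $1-\varepsilon$.

The extreme EAIR lotteries are sure pulls of positive arms and the lotteries $p_{ij}$. The lottery $p_{ij}$ draws the negative arm $j$ with probability $d_i/(d_i+c_j)$, and the positive arm $i$ otherwise. Arms with $d_i=0$ occur only in sure pulls, so we pull them first and disregard them.

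Let $V(P,S)$ be the optimal expected final value of $f$ when the positive arms in $P$ remain and the negative arms in $S$ have been pulled. A sure pull shows that $V(P,S)\ge V(P-i,S)$.

Also $V(P,S+j)\ge V(P,S)$, by induction on the number of remaining arms. If the optimal lottery at $(P,S)$ avoids $j$, reuse it. If it is $p_{ij}$, use $V(P-i,S)\le V(P-i,S+j)\le V(P,S+j)$.

So sure pulls are unnecessary while a negative arm remains, and
$$V(P,S)=\max_{i\in P,\ j\notin S}\frac{d_iV(P,S+j)+c_jV(P-i,S)}{d_i+c_j},\tag{5}$$
with $V(P,S)=f(S)$ if $P=\emptyset$ or $S=N$.

**Lemma 7.** The maximum in (5) is attained by an $i$ with the largest $d_i$.

*Proof.* Let $a,b\notin Q$ be distinct positive arms with $\theta=d_b/d_a\le1$. We first show that
$$V(Q+a,S)\le\Phi(Q,S):=\theta V(Q+b,S)+(1-\theta)V(Q+a+b,S).\tag{6}$$
Use induction on $|Q|+|N\setminus S|$. The case $S=N$ is trivial. Let $(i,j)$ be optimal at $(Q+a,S)$. If $i\in Q$, use $(i,j)$ in both states on the right and apply induction.

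If $i=a$, put $x=V(Q+b,S)$ and $y=V(Q+a+b,S)$. Let $x',y'$ be the corresponding values at $S+j$. By (5),
$$(d_b+c_j)x\ge d_bx'+c_jV(Q,S),\qquad(d_a+c_j)y\ge d_ay'+c_jx.$$
Therefore
$$(d_a+c_j)\Phi(Q,S)\ge(d_b+c_j)x+(1-\theta)d_ay'\ge d_a\Phi(Q,S+j)+c_jV(Q,S).$$
By induction, the right side is at least $(d_a+c_j)V(Q+a,S)$. This proves (6).

Taking $P=Q+a+b$ in (6) shows that $(V(P,S)-V(P-i,S))/d_i$ is smallest for the largest $d_i$. A pair $(i,j)$ is optimal in (5) exactly when this quantity is at most $(V(P,S+j)-V(P,S))/c_j$. The lemma follows. ∎

We now introduce exponential clocks, as in the gladiator game of [6]. The *race* has one stage per positive arm, in decreasing order of $d_i$. Stage lengths are independent exponentials with means $d_i$. Let $B$ be their sum.

Each *job* $j\in N$ needs service time $c_j\zeta_j$, where the $\zeta_j$ are hidden independent exponentials of mean 1. A *strategy* serves at most one job at a time. It observes completions and stage changes, and it may switch jobs and randomize. It earns $f(S)$, where $S$ is the set of jobs finished by time $B$.

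Serving $j$ in stage $i$ makes the next event follow the lottery $p_{ij}$. By (5) and Lemma 7, the process $V(\text{current state})$ has nonpositive drift under every strategy and zero drift under the maximizing choices. So the optimal value $V^*$ of the race equals the planning optimum. This argument applies to any monotone $f$.

### 5.2 An index rule

We may assume $\mathbb EM>0$. Rescale the $Y_j$, leaving $c_j$ and $d_i$ unchanged, so that $\mathbb EM=1$. Job $j$ has *cost* $c_j$, *weight* $w_j=f(\{j\})$ and *ratio* $r_j=w_j/c_j$. Jobs of weight zero never succeed, and we discard them. Write $w(S)=\sum_{j\in S}w_j$, and likewise for costs and vectors.

**Lemma 8.** We have $1-\prod_{j\in S}(1-w_j)\le f(S)\le\min(1,w(S))$. Also $\Pr(Y_j>0)\le w_j$ and $\mathbb EY_j\le w_j$.

*Proof.* The function $h$ is monotone and submodular, with $h(N)=1$. Hence
$$h(N\setminus S)\le1-\sum_{j\in S}\big(1-h(N-j)\big)\le\prod_{j\in S}h(N-j).$$
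By (3), $1-w_j=\Pr(Y_j=0)\,h(N-j)$. This gives the lower bound on $f$ and the bound on $\Pr(Y_j>0)$. The other bounds follow from the definition of $f$. ∎

The *index rule* serves jobs in decreasing order of ratio. Its optimality for additive rewards and exponential sizes is classical [7]. Let $\Lambda=\mathbb Ew(S)$ under this rule. A dynamic program with $O(K^2)$ states computes $\Lambda$.

**Lemma 9.** We have $V^*\le\min(1,\Lambda)$. The index rule earns at least $\Lambda/(1+\Lambda)\ge V^*/2$.

*Proof.* If a strategy spends time $t_j$ on job $j$, then $\Pr(j\in S)=\mathbb Et_j/c_j$. Thus $\mathbb Ew(S)=\mathbb E\sum_jr_jt_j$. The index rule maximizes this sum pathwise subject to $t_j\le c_j\zeta_j$ and $\sum_jt_j\le B$. Lemma 8 now gives the upper bound.

For the lower bound, run the index rule and mark each job independently with probability $w_j$. Let $x$ be the probability that a marked job finishes. Lemma 8 gives $x\le\mathbb Ef(S)$.

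The expected number of marked jobs that finish is $\Lambda$. After the first one, the expected number of further ones is at most $\Lambda$, since fewer jobs remain and the remaining time is stochastically at most $B$. Hence $\Lambda\le x(1+\Lambda)$. ∎

If $\Lambda\le\varepsilon$, the index rule is $(1-\varepsilon)$-optimal. Otherwise $V^*\ge\varepsilon/2$, and additive error $\varepsilon^2/2$ suffices. Put
$$L=\lceil52/\varepsilon^2\rceil,\qquad\eta=1/L.$$
We will achieve additive error $26\eta$.

### 5.3 A race of bounded size

Let $\mathcal B=[0,L^2]^{L^2+2}$.

**Lemma 10.** There are vectors $u_j\in w_j\mathcal B$ such that, for all $S,S'\subseteq N$,
$$|f(S)-f(S')|\le9\eta+\|u(S)-u(S')\|_1.$$

*Proof.* Let $F_j$ be the distribution function of $Y_j$. Define
$$u_{j,k}=-\ln\max\{F_j(k\eta),\eta^2\}\quad(0\le k\le L^2),\qquad u_{j,*}=\mathbb E(Y_j-L)^+.$$
Lemma 8 and the inequality $-\ln x\le(1-x)/x$ give $u_j\in w_j\mathcal B$.

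For every $U$, the numbers $\prod_{j\in U}F_j(k\eta)$ and $e^{-u_k(U)}$ are either equal or both in $[0,\eta^2]$. In particular, $|q(S)-e^{-u_0(S)}|\le\eta^2$.

Compare $h(U)=\int_0^\infty\big(1-\prod_{j\in U}F_j(y)\big)\,dy$ with
$$\tilde h(U)=\eta\sum_{k=1}^{L^2}\big(1-e^{-u_k(U)}\big)+u_*(U).$$
On $[0,L]$, the Riemann sum and the truncation at $\eta^2$ each cause error at most $\eta$. For $y\ge L$, Markov's inequality gives $\Pr(M>y)\le\eta$. The integrand then lies between $(1-\eta)\sum_{j\in U}\Pr(Y_j>y)$ and $\sum_{j\in U}\Pr(Y_j>y)$. Since $h(U)\le1$, the tail causes error at most $2\eta$. So $|h-\tilde h|\le4\eta$.

Finally, (3) gives $|f(S)-f(S')|\le|q(S)-q(S')|+|h(N\setminus S)-h(N\setminus S')|$. Substitute the two approximations and use that $e^{-x}$ is 1-Lipschitz for $x\ge0$. ∎

We now group the jobs. Grouping small items is standard in stochastic approximation schemes; see, for example, [8].

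Partition $\mathcal B$ into $\kappa$ cubes of $\ell_1$-diameter at most $\eta^2$. Put $b=L^2(L^2+2)$, which bounds the $\ell_1$-norm on $\mathcal B$. Define $\delta$ by $24b\kappa\sqrt{\delta L}=\eta$.

- **Small jobs** have $w_j\le\delta$. Classify them by the cube containing $u_j/w_j$. List each class in decreasing order of ratio. Cut the list into consecutive *bundles* of weight in $[\delta,2\delta]$, with the last possibly lighter. Keep the first $\lceil L/\delta\rceil$ bundles.
- **Large jobs** have $w_j>\delta$. Classify them by the location of $u_j$ in a partition of $\mathcal B$ into cubes of diameter at most $\eta^2\delta$. In each class, keep the $\lceil L^3/\delta^2\rceil$ cheapest jobs.

If a class has fewer bundles or jobs than stated, keep them all.

The *kernel* is the race with the same stages whose jobs are the kept large jobs and the kept bundles. A bundle counts as one small job of its class. Its cost, weight and vector are the sums over its members, so its $u/w$ stays in the class's cube. We evaluate $f$ on unions of members. The number of kernel jobs is bounded in terms of $\varepsilon$ alone.

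For a small class in either race, define
$$\phi(t)=\min\Big(L,\ \max\Big\{\sum_jr_jx_j:\ 0\le x_j\le c_j,\ \sum_jx_j\le t\Big\}\Big).$$
The original and kernel versions of $\phi$ differ by at most $2\delta$. Indeed, both are nondecreasing, and they agree at the total cost of each prefix of kept bundles. They rise by at most $2\delta$ between these points and are constant after the last one.

**Lemma 11.** In either race, suppose a strategy spends total time $t$ on a small class and finishes weight $W$ in it.

(a) If $W\le L$ always, then $\mathbb E(W-\phi(t))^+\le10\sqrt{\delta L}$.

(b) If it serves the class in decreasing order of ratio, then $\mathbb E(\phi(t)-W)^+\le10\sqrt{\delta L}$.

*Proof.* Number the jobs of the class in decreasing order of ratio. Let $k^*$ be the first index at which the cumulative weight reaches $L$, or the last index if there is none. Put
$$\Xi=\max_{k\le k^*}\Big|\sum_{j\le k}w_j(\zeta_j-1)\Big|.$$
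Doob's inequality gives $\mathbb E\Xi\le2\sqrt{2\delta(L+2\delta)}\le4\sqrt{\delta L}$. By Abel summation, $|\sum_{j\le k}\lambda_jw_j(\zeta_j-1)|\le2\Xi$ for $k\le k^*$ and every monotone sequence $\lambda_j\in[0,1]$.

(a) Let $A=\sum_jr_jt_j$. Then $W-A$ is the final value of a martingale with jumps $w_j$, so $\mathbb E(W-A)^2\le2\delta\,\mathbb EW\le2\delta L$.

If $\phi(t)=L$, or if $t$ is at least the total cost of the class, then $W\le\phi(t)$. Otherwise there is $k\le k^*$ with $\sum_{j<k}c_j\le t<\sum_{j\le k}c_j$, and
$$A\le r_kt+\sum_{j<k}(r_j-r_k)c_j\zeta_j=\phi(t)+\sum_{j<k}\Big(1-\frac{r_k}{r_j}\Big)w_j(\zeta_j-1)\le\phi(t)+2\Xi.$$
So in all cases $(W-\phi(t))^+\le|W-A|+2\Xi$. Take expectations.

(b) If $W\ge L$ or the class is finished, then $\phi(t)\le W$. Otherwise the first unfinished job has index $k\le k^*$, and $t\le\sum_{j\le k}c_j\zeta_j$. Hence
$$\phi(t)\le r_kt+\sum_{j\le k}(r_j-r_k)c_j\le\sum_{j\le k}w_j+\sum_{j\le k}\frac{r_k}{r_j}w_j(\zeta_j-1)\le W+2\delta+2\Xi.$$
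Take expectations. ∎

**Lemma 12.** Call either of the two races *virtual* and the other *real*. An optimal Markov strategy for the virtual race can be simulated in the real race with loss at most $13\eta$.

*Proof.* Stop the virtual strategy once its finished weight reaches $L-1$. By Lemma 8, this loses at most $e^{-(L-1)}\le\eta$. Its final set $S'$ then has $w(S')\le L$.

For a kept large job, put $\sigma(j)=j$. For every other large job, independently choose $\sigma(j)$ uniformly among the kept jobs of its class. In both cases $c_{\sigma(j)}\le c_j$.

Run the two races with the same stage clocks, under the following rules.

1. If the virtual strategy serves a large job $j$ and the real job $\sigma(j)$ is unfinished, serve $\sigma(j)$. When it finishes, declare $j$ finished with probability $c_{\sigma(j)}/c_j$.
2. If the virtual strategy serves a small job, serve the unfinished real job of highest ratio in the same class.
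3. If these rules name no job, serve the unfinished real job of highest ratio overall, if there is one.

Break ties by a fixed order. Outside rule 1, virtual jobs finish according to private exponential clocks. For every fixed $\sigma$, the virtual run has the correct transition rates. So it has the correct law and is independent of $\sigma$.

Let $S$ be the real final set. It contains $\sigma(j)$ for each large $j\in S'$. There are at most $L/\delta$ such jobs, and any two have the same image with probability at most $\delta^2/L^3$. So $\sigma$ is injective on them except with probability at most $\eta$.

For a small class $\tau$, let $W_\tau$ and $W'_\tau$ be the real and virtual finished weights. The real strategy serves $\tau$ in ratio order. It either finishes $\tau$ or spends at least as long on it as the virtual strategy does. Lemma 11 and the comparison of the two functions $\phi$ give
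$$\mathbb E(W'_\tau-W_\tau)^+\le22\sqrt{\delta L}.$$
Jobs in $\tau$ weigh at most $2\delta$. So we can choose $\tilde S_\tau\subseteq S\cap\tau$ such that $\Delta_\tau=|w(\tilde S_\tau)-W'_\tau|$ has mean at most $24\sqrt{\delta L}$. The vectors $u/w$ of the class lie in one cube, so
$$\|u(\tilde S_\tau)-u(S'\cap\tau)\|_1\le b\Delta_\tau+\eta^2W'_\tau.$$

Let $\tilde S\subseteq S$ consist of the sets $\tilde S_\tau$ and the images of the large jobs of $S'$. Each large job satisfies $\|u_{\sigma(j)}-u_j\|_1\le\eta^2w_j$. When $\sigma$ is injective on the large jobs of $S'$, we therefore have
$$\|u(\tilde S)-u(S')\|_1\le b\sum_\tau\Delta_\tau+\eta^2L.$$
The right side has mean at most $2\eta$.

Monotonicity of $f$ and Lemma 10 now give $\mathbb Ef(S)\ge\mathbb Ef(S')-(9+2+1)\eta$. Adding the loss from stopping gives $13\eta$. ∎

### 5.4 The algorithm

Build the kernel and solve it exactly by (5), with the positive arms in their fixed order. This takes $F(\varepsilon)\,\mathrm{poly}(\text{input size})$ time. Classification needs only precision depending on $\varepsilon$: use cubes of half the stated diameter and enlarge them to absorb numerical error.

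Lemma 12, with the original race virtual, shows that the kernel has value at least $V^*-13\eta$. Lemma 12, with the kernel virtual, then gives an explicit strategy for the original race of value at least $V^*-26\eta$.

To turn this strategy into a plan, simulate its sequence of events. First decide, with probabilities proportional to the rates, whether the next event is a private virtual completion. If so, update the internal state. Otherwise the next event is the end of stage $i$ or the completion of the real job $j$, with odds $1/d_i:1/c_j$. This is exactly the EAIR lottery $p_{ij}$, which the plan plays. When no jobs remain, the plan pulls the remaining positive arms.

By (4), this plan has the required value. ∎

## 6. Proof of Theorem 4

We reduce from Min Sum Vertex Cover, which is NP-hard [9]. The input is a simple graph with $\nu$ vertices and $m\ge1$ edges. For an ordering of the vertices, let $U_k$ be the set left after removing the first $k$. Let $e(U)$ be the number of edges inside $U$. The task is to compute
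$$\mathrm{MSVC}=\min_{\text{orderings}}\sum_{k=0}^{\nu-1}e(U_k).$$

**Construction.** Put $\lambda=3m+1$, $\theta=1/(21\lambda^4\nu^4)$ and $H=4/\theta$. On the levels $y=0,\dots,\lambda-1$, let $t(y)=4(\lambda-y)$ and $\Sigma=\sum_yt(y)$.

Define a vector $b_j$ for each vertex $j$. If the $k$th edge is $\{u,v\}$, then on levels $3k-2,3k-1,3k$ set $b_u=(1,-2,1)$ and $b_v=(-1,2,-1)$. All other entries are zero.

The vectors $t_j=t+b_j$ are positive, nonincreasing, and start at $4\lambda$. Each $b_j$ is orthogonal to every affine function of $y$. Hence
$$\sum_yt_j(y)=\Sigma,\qquad\langle t_i,t_j\rangle=\langle t,t\rangle-6\cdot\mathbf 1\{ij\text{ is an edge}\}\quad(i\ne j).\tag{7}$$

Let $X_1$ equal $0,1,H$ with probabilities $\frac14,\frac14,\frac12$. Let $X_2$ be uniform on $\{0,H\}$. For each vertex $j$, add an arm with values in $\{0\}\cup\{2,\dots,\lambda+1\}$ and
$$\Pr(X_j>1+y)=\theta t_j(y)\qquad(0\le y<\lambda).$$
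The vertex arms all have mean $\mu=\theta(\Sigma+4\lambda)\le1/2$, and each vanishes with probability $q=1-4\lambda\theta$. All probabilities are multiples of $1/H$, and $s=\mu q^{\nu-1}/8\ge\theta\ge1/H$.

**Analysis.** If $X_1\in\{0,H\}$, every plan has payoff $\max_iX_i$. Its expectation is computable in polynomial time.

If $X_1=1$, arm 2 is the only positive arm, with $d=H/2-1$. Every vertex arm has cost $c=1-\mu$. By (5), an optimal plan is described by an ordering of the vertices. Put $\beta=d/(d+c)$, so that $\theta/4\le1-\beta\le\theta$. By (3), without rescaling,
$$\mathbb EM-\mathbb Ef(S)=(1-\beta)\sum_{k=0}^{\nu-1}(\beta q)^kh(U_k).\tag{8}$$

We have $h(U)=\sum_y\big(1-\prod_{j\in U}(1-\theta t_j(y))\big)$. The Bonferroni inequalities and (7) give
$$h(U)=\theta|U|\Sigma-\theta^2\binom{|U|}2\langle t,t\rangle+6\theta^2e(U)+\mathrm{err},\qquad0\le\mathrm{err}\le\lambda\binom\nu3(4\lambda\theta)^3.$$
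Also $0\le1-(\beta q)^k\le5\nu\lambda\theta$ for $k<\nu$. So the sum in (8) equals $C+6\theta^2\sum_ke(U_k)$ up to an error of at most
$$11\lambda^4\nu^4\theta^3+30m\nu^2\lambda\theta^3\le\theta^2.$$
Here $C$ is computable in polynomial time and does not depend on the ordering.

By (4), there is a polynomial-time computable $C'$ with
$$\mathrm{OPT}=C'-\tfrac18(1-\beta)\theta^2\,(6\,\mathrm{MSVC}+x),\qquad|x|\le1.$$
The coefficient $\frac18(1-\beta)\theta^2$ is at least $2H^{-3}$. So an estimate of $\mathrm{OPT}$ within $H^{-3}$ determines the integer $\mathrm{MSVC}$.

Since $\mathrm{OPT}\le H$ and $H$ is polynomial in the size of the graph, a fully polynomial approximation scheme would provide such an estimate.

Finally, suppose a mechanism as in the last assertion exists. Choose a polynomially large $n$ with $R_n/n\le H^{-3}/2$. Estimate $SW_n$ within $H^{-3}/2$ by polynomially many simulations. This computes $\mathrm{MSVC}$ with bounded error probability, so NP ⊆ BPP. ∎

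## References

1. G. Bahar, O. Ben-Porat, K. Leyton-Brown, M. Tennenholtz. Fiduciary Bandits. ICML 2020; arXiv:1905.07043.
2. G. Bahar, O. Ben-Porat, K. Leyton-Brown, M. Tennenholtz. Near-Linear MIR Algorithms for Stochastically-Ordered Priors. arXiv:2502.12766. See also Learning under Invariable Bayesian Safety, arXiv:2006.04497.
3. Y. Mansour, A. Slivkins, V. Syrgkanis. Bayesian Incentive-Compatible Bandit Exploration. EC 2015; arXiv:1502.04147.
4. L. Cohen, Y. Mansour. Optimal Algorithm for Bayesian Incentive-Compatible Exploration. EC 2019; arXiv:1810.10304.
5. M. Sellke, A. Slivkins. The Price of Incentivizing Exploration: A Characterization via Thompson Sampling and Sample Complexity. arXiv:2002.00558.
6. K. Kaminsky, E. Luks, P. Nelson. Strategy, Nontransitive Dominance and the Exponential Distribution. Australian Journal of Statistics 26, 1984.
7. C. Derman, G. Lieberman, S. Ross. A Renewal Decision Problem. Management Science 24, 1978.
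8. H. Fu, J. Li, P. Xu. A PTAS for a Class of Stochastic Dynamic Programs. ICALP 2018; arXiv:1805.07742.
9. U. Feige, L. Lovász, P. Tetali. Approximating Min Sum Set Cover. Algorithmica 40, 2004.
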